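\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\WISC}{\mathsf{WISC}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fW}{\mathfrak W}
\newcommand{\cC}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}

\title{Embedding Orders Into the Cardinals by Flipping One Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karagila showed that for each regular $\kappa$, any partial order is realized by cardinals in a model of $\ZF+\DC_{<\kappa}$, under both injections and surjections. We give a short proof which needs neither symmetric systems nor permutation models. We add ordinary Cohen reals, pass to the sets hereditarily definable from short sequences, and flip one bit of the generic. The cardinals obtained are those of sets of reals, however large $\kappa$ is. With Easton forcing, the same argument gives Karagila's theorem for proper classes and the failure of $\WISC$.
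\end{abstract}
\maketitle

\section{Introduction}

Without the axiom of choice, any partial order can occur among the cardinals. This was proved by Jech \cite{Jech66}, and independently by Takahashi \cite{Takahashi}, who used sets of reals. Roguski \cite{Roguski} treated partially ordered classes. Karagila \cite{Kar14} strengthened these results, for sets and for classes alike: the model can satisfy $\DC_{<\kappa}$ for a prescribed regular $\kappa$, and one embedding can serve for both the injective order $\leq$ and the surjective order $\leq^\ast$. More of the history is told in \cite[Appendix~A]{KarIter}.

Karagila's proof takes a $\kappa$-closed forcing, a group permuting its coordinates, and a $\kappa$-complete normal filter of subgroups. It relies on the theory of hereditarily symmetric names, a preservation lemma for $\DC_{<\kappa}$, and a check that a condition is compatible with a suitably permuted copy of itself. For classes it takes the union of a proper class of such extensions. We know of two later approaches, both aimed at more general results. One uses products and iterations of symmetric extensions \cite{KarIter}. The other, by Shen and Zhou \cite{ShenZhou}, builds a permutation model for a partially ordered set and reaches $\ZF+\DC_\kappa$ through a transfer theorem of Pincus \cite{Pincus}.

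Two changes make this apparatus unnecessary. First, our model consists of the sets hereditarily definable from sequences of length less than $\kappa$. It satisfies $\DC_{<\kappa}$ because such sequences can be concatenated, a reason that does not involve forcing. We are therefore free to use finite conditions for every $\kappa$. Second, we replace each generic real by the set of its finite modifications. Flipping a bit of the generic then changes nothing in the definition of the model, and it fixes every condition which does not mention that bit. So there is no group or filter to set up, no name to prove symmetric, and no compatibility to check.

The theorem for sets is proved by Lemma~\ref{lem:model} and Proposition~\ref{prop:set}. The only facts about forcing that it needs are the basic ones, including that Cohen forcing preserves cofinalities. As a by-product, the cardinals are those of sets of reals, and no cardinal is collapsed. In Section~4 we replace Cohen forcing by Easton forcing and obtain the theorem for classes. Lemma~\ref{lem:model} applies there as it stands, so $\ZF$ needs no new verification, and the class need not be well-ordered first. Section~5 recovers the applications to chains, antichains and $\WISC$.

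\subsection{Attribution}
The ingredients are classical, and our contribution is to combine them for this theorem. Lemma~\ref{lem:model} is the construction of Myhill and Scott \cite{MyhillScott}, with sequences as parameters in the manner of Solovay \cite{Solovay}. Finite modifications of Cohen reals and the flipping of bits go back to Feferman \cite{Feferman}. That dependent choice does not require a closed forcing is also known for symmetric extensions, see \cite{Kar19}, where Cohen reals are among the examples. From \cite{Kar14} we keep the reduction to a power set, the unions $D_Q$, the use of an Easton product, and the strategy for refuting $\WISC$. As in the earlier proofs, the final contradiction comes from a symmetry which fixes a function and its argument but moves the value.

\section{Basic Definitions}

We write $|X|\leq|Y|$ when $X$ injects into $Y$, and $|X|\leq^\ast|Y|$ when $X$ is empty or is an image of $Y$. The first relation implies the second. The principle $\DC_\mu$ says that if $\lhd$ is a relation such that each $t\in X^{<\mu}$ has some $x\in X$ with $t\lhd x$, then some $h\colon\mu\to X$ satisfies $h{\upharpoonright}\xi\lhd h(\xi)$ for all $\xi<\mu$. By $\DC_{<\kappa}$ we mean that $\DC_\mu$ holds for all $\mu<\kappa$.

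Throughout, $\fM$ is a countable transitive model of $\ZFC$. Our reference for forcing is \cite[Chapter~14]{Jech03}. As usual, the forcing language has a predicate for $\fM$. When we say that a structure with additional predicates satisfies $\ZFC$, these predicates are allowed in Separation and Replacement.

Let $\fW$ be a transitive model of $\ZFC$ with finitely many additional predicates, and let $\kappa$ be an infinite regular cardinal of $\fW$. Let $A$ be a transitive class which contains the ordinals and is definable in $\fW$ without parameters. A \textbf{short sequence} is a member of $A^{<\kappa}$, as computed in $\fW$. A set is \textbf{definable from} $y_1,\ldots,y_n$ if it is the unique solution in $\fW$ of a formula with these parameters. Let $\cC$ be the class of sets definable from a short sequence, and put
\[\fN(\fW,A)=\{x\mid\text{the transitive closure of $\{x\}$ is contained in }\cC\}.\]

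\begin{lemma}\label{lem:model}
$\fN=\fN(\fW,A)$ is a transitive model of $\ZF+\DC_{<\kappa}$, and $A\subseteq\fN$. Any subset of $\fN$ which is definable from members of $\fN$ belongs to $\fN$.
\end{lemma}
\begin{proof}
Work in $\fW$. For a sequence $s=\langle\theta,n\rangle^\frown t$, let $F(s)$ be the unique solution of the $n$th formula, with parameter $t$, in the restriction of $\fW$ to $V_\theta$. Let $F(s)=\varnothing$ whenever this makes no sense. Then $F$ is definable without parameters, and by reflection $\cC=\{F(s)\mid s\text{ is short}\}$. So $\cC$ and $\fN$ are classes definable from $\kappa$. Clearly $\fN$ is transitive, and $A\subseteq\fN$ because $A$ is transitive.

Let $\langle x_\xi\mid\xi<\mu\rangle$ be a sequence of members of $\cC$, with $\mu<\kappa$. Choose short sequences $s_\xi$ with $F(s_\xi)=x_\xi$ and concatenate them, each preceded by its length. The result is short because $\kappa$ is regular, and $\langle x_\xi\mid\xi<\mu\rangle$ is definable from it. Thus $\cC$ is closed under sequences of length less than $\kappa$. In particular, whatever is definable from finitely many members of $\cC$ is in $\cC$, which gives the last assertion of the lemma.

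The sets required by Pairing, Union, Power Set, Separation and Replacement in $\fN$ are subsets of $\fN$ definable from members of $\fN$, so they are in $\fN$. The other axioms of $\ZF$ hold in any transitive class containing the ordinals.

Finally, $\fN$ inherits from $\cC$ closure under sequences of length less than $\kappa$. So if $\mu<\kappa$ and $(X,\lhd)$ satisfies the hypothesis of $\DC_\mu$ in $\fN$, then it does so in $\fW$. Choice in $\fW$ gives a witness $h\colon\mu\to X$, and $h\in\fN$ by closure.
\end{proof}

\section{Embedding a Partially Ordered Set}

Let $Z\in\fM$ be a non-empty set and let $\kappa$ be regular in $\fM$. Since $\DC_{<\kappa}$ only gets stronger as $\kappa$ grows, we take $\kappa$ to be uncountable.

Let $\PP$ consist of the finite partial functions from $Z\times\kappa\times\omega$ to $2$, ordered by reverse inclusion, and let $G$ be $\PP$-generic over $\fM$. This forcing is c.c.c., so it preserves cofinalities. We call a pair $(z,\alpha)\in Z\times\kappa$ a \textbf{row}, and we call the triples $(z,\alpha,n)$ the \textbf{bits} of that row. For each row and each $Q\subseteq Z$ define
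\begin{align*}
r_{z,\alpha}&=\{n\mid p(z,\alpha,n)=1\text{ for some }p\in G\},\\
R_{z,\alpha}&=\{r_{z,\alpha}\sd a\mid a\subseteq\omega\text{ is finite}\},\\
D_Q&=\bigcup\{R_{z,\alpha}\mid z\in Q,\ \alpha<\kappa\}.
\end{align*}
Let $R=\{(z,\alpha,x)\mid x\in R_{z,\alpha}\}$, and put
\[\fW=(\fM[G],\in,\fM,R),\qquad\fN=\fN(\fW,\fM).\]
By Lemma~\ref{lem:model}, $\fM\subseteq\fN\subseteq\fM[G]$ and $\fN\models\ZF+\DC_{<\kappa}$. Every subset of $\omega$ in $\fM[G]$ is in $\fN$, since its characteristic function is a short sequence. So $R$ is a definable subset of $\fN$, and $R\in\fN$. Hence $\fN$ contains the function $Q\mapsto D_Q$, defined on its own power set of $Z$.

For a bit $e$, exchanging the values $0$ and $1$ at $e$ is an automorphism of $\PP$ in $\fM$. Let $G^e$ be the image of $G$ under it. Then $G^e$ is generic and $\fM[G^e]=\fM[G]$. Passing to $G^e$ changes one $r_{z,\alpha}$ in one place, so it changes no $R_{z,\alpha}$. Therefore
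\begin{equation}\label{eq:flip}
\begin{gathered}
G^e\text{ yields the same structure $\fW$ as $G$,}\\
\text{and $G^e$ contains every $p\in G$ with }e\notin\dom p.
\end{gathered}\tag{$\ast$}
\end{equation}

\begin{prop}\label{prop:set}
Let $f\in\fN$ be a function and let $z\in Z$. There is $\alpha<\kappa$ such that $f$ maps no element of $\fM\cup D_{Z\setminus\{z\}}$ into $R_{z,\alpha}$.
\end{prop}
\begin{proof}
The function $f$ is definable from some $s\colon\mu\to\fM$ with $\mu<\kappa$. Fix a name $\dot s$ for $s$. In $\fM[G]$, choose for each $\xi<\mu$ a condition $p_\xi\in G$ which decides the value of $\dot s$ at $\xi$. These conditions are finite, so together they mention fewer than $\kappa$ rows. Let $(z,\alpha)$ be a row which they do not mention.

Suppose that $f(y)=r_{z,\alpha}\sd b$, where $b$ is finite, and either $y\in\fM$ or $y=r_{t,\beta}\sd a$ with $t\neq z$ and $a$ finite. Let $\dot y$ be, accordingly, $\check y$ or the canonical name for $r_{t,\beta}\sd a$. As $f(y)$ is definable from $s$ and $y$, there is a formula $\varphi$ such that
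\[r_{z,\alpha}\sd b\text{ is the only $x$ with }\fW\models\varphi(x,s,y).\]
Take $p\in G$ which forces this statement, written with $\dot s$, $\dot y$ and the canonical names for $r_{z,\alpha}$ and $R$, and which forces $\dot s$ to be a function on $\mu$.

Pick a bit $e=(z,\alpha,n)\notin\dom p$. By \eqref{eq:flip}, $G^e$ contains $p$ and every $p_\xi$, so $\dot s^{G^e}=s$. Also $\dot y^{G^e}=y$, since the value of $\dot y$ does not depend on the row $(z,\alpha)$. Read in $G^e$, the statement forced by $p$ thus says that $r_{z,\alpha}\sd\{n\}\sd b$ is the only $x$ with $\fW\models\varphi(x,s,y)$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:set}
The model $\fN$ satisfies $\ZF+\DC_{<\kappa}+\lnot\DC_\kappa$, and in $\fN$ we have, for all $Q,T\subseteq Z$,
\[Q\subseteq T\iff|D_Q|\leq|D_T|\iff|D_Q|\leq^\ast|D_T|.\]
In particular, every partial order $(Z,\preceq)\in\fM$ embeds into the cardinals of $\fN$, for $\leq$ and $\leq^\ast$ simultaneously.
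\end{theorem}
\begin{proof}
If $Q\subseteq T$ then $D_Q\subseteq D_T$, and $\leq$ implies $\leq^\ast$. If $z\in Q\setminus T$, then by Proposition~\ref{prop:set} every $f\colon D_T\to D_Q$ in $\fN$ misses some $R_{z,\alpha}\subseteq D_Q$, so $|D_Q|\nleq^\ast|D_T|$. The embedding sends $z$ to $|D_{\{t\mid t\preceq z\}}|$.

Since the ordinals lie in $\fM$, the proposition also shows that $\langle R_{z,\alpha}\mid\alpha<\kappa\rangle$ has no choice function in $\fN$. Hence $\DC_\kappa$ fails.
\end{proof}

\section{Embedding a Partially Ordered Class}

As in \cite[Section~4]{Kar14}, we now assume that $\fM\models\GCH$, and $\kappa$ is any infinite regular cardinal of $\fM$. Classes of $\fM$ are definable with parameters, and a generic filter meets all dense classes. A class-generic extension is regarded as the structure $(\fM[G],\in,\fM,G)$.

\begin{theorem}\label{thm:class}
There are a class-generic extension $\fM[G]$ and a transitive model $\fN\models\ZF+\DC_{<\kappa}$, with $\fM\subseteq\fN\subseteq\fM[G]$, for which the following holds. Let $(I,\preceq)$ be any partially ordered class of $\fM$ whose initial segments $\{j\mid j\preceq i\}$ are sets of $\fM$. Then there is a map $i\mapsto S_i$ from $I$ to $\fN$ such that
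\[i\preceq j\iff\fN\models|S_i|\leq|S_j|\iff\fN\models|S_i|\leq^\ast|S_j|.\]
This map is definable in $\fM[G]$. Its restriction to any subset of $I$ lying in $\fN$, and in particular to any initial segment, belongs to $\fN$.
\end{theorem}

A proper class of Cohen reals would destroy the power set axiom, so we let the rows grow in length. We use Easton's theorem \cite{Easton} in the following form; see \cite[Chapter~15]{Jech03} and, for the language with predicates, \cite[Chapter~2]{Friedman}.

\begin{theorem*}[Easton]
In $\fM\models\ZFC+\GCH$, let $\Lambda$ be a class of regular cardinals above $\kappa$, and let $\langle X_\lambda\mid\lambda\in\Lambda\rangle$ be a class of disjoint sets with $|X_\lambda|=\lambda$. Let $\PP$ consist of the functions $p$ from subsets of $\bigcup_\lambda X_\lambda$ to $2$ such that
\[\Bigl|\dom p\cap\bigcup_{\lambda\leq\nu}X_\lambda\Bigr|<\nu\quad\text{for every regular }\nu,\]
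ordered by reverse inclusion. If $G$ is $\PP$-generic, then $(\fM[G],\in,\fM,G)\models\ZFC$ and the forcing theorem holds for this structure. Cofinalities are preserved, and no sequence of elements of $\fM$ of length less than $\kappa$ is added.
\end{theorem*}

No uniform enumeration of the sets $X_\lambda$ is needed for this. Easton's proof rests on the splitting of $\PP$, at each regular $\nu$, into a forcing of size at most $\nu$ and a $\nu^+$-closed forcing.

Working in $\fM$, put $\lambda_i=\aleph_{\kappa+\rank(i)+1}$ for every set $i$. The rows are now all pairs $(i,\alpha)\in\fM\times\kappa$, and the bits of $(i,\alpha)$ are the triples $(i,\alpha,\gamma)$ with $\gamma<\lambda_i$. Let $\Lambda$ be the class of all $\lambda_i$, and let $X_\lambda$ be the set of bits with $\lambda_i=\lambda$. By $\GCH$ we have $|X_\lambda|=\lambda$ for $\lambda\in\Lambda$. Let $G$ be generic for the resulting $\PP$. A condition mentions fewer than $\lambda_i$ bits of the row $(i,\alpha)$, so it never fills a row.

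Define $r_{i,\alpha}\subseteq\lambda_i$, $R_{i,\alpha}$, $D_Q$, $R$ and $\fW=(\fM[G],\in,\fM,R)$ as before, using finite sets $a\subseteq\lambda_i$. The class $R$ is definable from $\fM$ and $G$, so $\fW\models\ZFC$. A flip is a definable automorphism of $\PP$, so \eqref{eq:flip} still holds. The generic sets are no longer coded by short sequences from $\fM$, so we admit them as parameters:
\[A=\fM\cup\bigcup_{i,\alpha}R_{i,\alpha},\qquad\fN=\fN(\fW,A).\]
The class $A$ is transitive, since its new elements are sets of ordinals. By Lemma~\ref{lem:model}, $\fN\models\ZF+\DC_{<\kappa}$, and $D_Q\in\fN$ for every $Q\in\fN$ with $Q\subseteq\fM$.

Say that a short sequence \textbf{avoids} a row $\rho$ if each of its terms lies in $\fM$ or in $R_\sigma$ for some row $\sigma\neq\rho$. Each term rules out at most one row, so a short sequence avoids all but fewer than $\kappa$ rows.

\begin{prop}\label{prop:class}
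No member of $R_\rho$ is definable from a short sequence which avoids $\rho$.
\end{prop}
\begin{proof}
Let $s$ avoid $\rho$. Each term of $s$ has a description in $\fM$: either the term itself, or a pair $(\sigma,a)$ with $\sigma\neq\rho$ such that the term is $r_\sigma\sd a$. Choose one for each term, marked with its kind. The sequence of descriptions has length less than $\kappa$, so it is in $\fM$. It gives a name $\dot s$ such that $\dot s^G=\dot s^{G^e}=s$ for every bit $e$ of $\rho$.

Suppose that $p\in G$ forces $r_\rho\sd b$ to be the only $x$ with $\fW\models\varphi(x,\dot s)$. Pick a bit $e=(\rho,\gamma)\notin\dom p$. By \eqref{eq:flip}, $r_\rho\sd\{\gamma\}\sd b$ is also the only $x$ with $\fW\models\varphi(x,s)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $Q,T\in\fN$ be subsets of $\fM$, let $i\in Q\setminus T$, and let $f\colon D_T\to D_Q$ be in $\fN$. Then $f$ is definable from a short sequence $s$, which avoids some row $(i,\alpha)$. For $y\in D_T$, the value $f(y)$ is definable from $s^\frown\langle y\rangle$, which also avoids $(i,\alpha)$. By Proposition~\ref{prop:class}, $f$ misses $R_{i,\alpha}$ and is not onto. So the equivalences of Theorem~\ref{thm:set} hold for all subsets $Q,T$ of $\fM$ lying in $\fN$.

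Now put $S_i=D_{\{j\mid j\preceq i\}}$. This map is definable in $\fW$ from the elements of $\fM$ that define $(I,\preceq)$. Its restriction to a set of $\fN$ is therefore a subset of $\fN$ definable from members of $\fN$, and it lies in $\fN$ by Lemma~\ref{lem:model}.
\end{proof}

One may also run this section with $i$ ranging over a set $Z$ and with every $\lambda_i$ equal to $\kappa$. Then $\PP$ is the $\kappa$-closed set forcing of \cite[Section~3]{Kar14}, and neither $\GCH$ nor Easton's theorem is needed. This gives Theorem~\ref{thm:set} for every infinite regular $\kappa$, with subsets of $\kappa$ in place of reals and with no new sequences of ordinals of length less than $\kappa$.

\section{Consequences of the Theorem}

The applications to chains, antichains and $\WISC$ in \cite[Section~5]{Kar14} carry over to the model $\fN$ of Section~4. For any ordinal $\delta$, the cardinals $|D_{\{\beta\}}|$ for $\beta<\delta$ are pairwise incomparable, and the cardinals $|D_{\delta\setminus\beta}|$ for $\beta<\delta$ are strictly decreasing. Both statements hold for $\leq$ and for $\leq^\ast$, and both sequences are in $\fN$ by Lemma~\ref{lem:model}.

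We take $\WISC$ in the form used in \cite{Kar14}, where it is credited to Dorais: each set $X$ has a set $Y$ such that every surjection $h\colon E\to X$ admits a map $q\colon Y\to E$ with $h\circ q$ surjective.

\begin{theorem}
In the model $\fN$ of Section~4, $\WISC$ fails for $X=\kappa$.
\end{theorem}
\begin{proof}
Let $Y\in\fN$. In $\fW$, choose for each $y\in Y$ a short sequence $s_y$ with $F(s_y)=y$, where $F$ is as in the proof of Lemma~\ref{lem:model}. The rows which some $s_y$ fails to avoid form a set. So there is $i\in\fM$ such that every $s_y$ avoids every row $(i,\alpha)$. The set $E=\{(\alpha,x)\mid\alpha<\kappa,\ x\in R_{i,\alpha}\}$ is in $\fN$, and the projection $h$ to the first coordinate maps it onto $\kappa$.

Any $q\colon Y\to E$ in $\fN$ is definable from a short sequence, which avoids some row $(i,\alpha)$. Concatenating it with $s_y$ shows that each $q(y)$ is definable from a short sequence avoiding $(i,\alpha)$. By Proposition~\ref{prop:class}, the second coordinate of $q(y)$ is not in $R_{i,\alpha}$. Hence $\alpha$ is not in the range of $h\circ q$.
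\end{proof}

\end{document}
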